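\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\n}{\mathbf n}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\title{Viscosity Estimation for the Stochastic Navier--Stokes Equations:\\ Sharp Thresholds at a No-Slip Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

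\begin{abstract}
We study the three spectral estimators of the viscosity that Cialenco and Glatt-Holtz introduced for the 2D Navier--Stokes equations with noise $A^{-\gamma}dW$. We find the exact rate and the limit of each, for every $\gamma>0$, with periodic and with no-slip boundary conditions. On the torus all three have the same Gaussian limit. At a no-slip wall there are three sharp thresholds. From $\gamma=3/4$ on, the linear estimator is asymptotically biased. From $\gamma=5/4$ on it is inconsistent, while the full estimator is mixed normal with rate $N^{\gamma-1/4}$. The Galerkin estimator is equivalent to the full one if and only if $\gamma<7/4$.
\end{abstract}

\section{Introduction}

The coefficient of the leading operator in a parabolic stochastic PDE can often be recovered from one trajectory on a finite time interval. The spectral method of \cite{HKR,HR} does so by applying maximum likelihood to the first $N$ Fourier modes and letting $N\to\infty$; see \cite{Cia} for a survey. For a nonlinear equation these modes do not form a closed system. One must then decide whether to keep, truncate or discard the nonlinear term, and determine what each choice costs.

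We answer this question for the two-dimensional Navier--Stokes equations
\begin{equation}\label{NSE}
dU+\big((U\cdot\nabla)U-\nu\Delta U+\nabla P\big)dt=\sum_k\lambda_k^{-\gamma}\Phi_k\,dW_k,\qquad \nabla\cdot U=0,\qquad U(0)=U_0,
\end{equation}
observed on $[0,T]$, with unknown viscosity $\nu>0$. Here $(\lambda_k,\Phi_k)$ are the eigenpairs of the Stokes operator $A$, and the $W_k$ are independent Brownian motions. We consider two cases:
\begin{itemize}
\item[(P)] $\D$ is a periodic square and $U$ has mean zero;
\item[(D)] $\D$ is a smooth bounded domain and $U=0$ on $\partial\D$.
\end{itemize}
Let $U^N=P_NU$ be the projection on the first $N$ modes, and let $B(U)$ be the Leray projection of $(U\cdot\nabla)U$. Cialenco and Glatt-Holtz \cite{CGH} introduced the estimators
\begin{equation}\label{est}
-\frac{\int_0^T\la A^{1+2\alpha}U^N,\,dU^N+\mathsf B\,dt\ra}{\int_0^T\|A^{1+\alpha}U^N\|^2dt}
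=\begin{cases}
\tilde\nu_N&\text{for }\mathsf B=B(U)\quad\text{(full)},\\
\check\nu_N&\text{for }\mathsf B=B(U^N)\quad\text{(Galerkin)},\\
\hat\nu_N&\text{for }\mathsf B=0\quad\text{(linear)},
\end{cases}
\end{equation}
where $\alpha$ is a free parameter. Only the last two are functions of $U^N$. They assumed $\gamma>1$, and also $\gamma<5/4$ in case (D). They proved that all three estimators are consistent for $\alpha>\gamma-1$, and that $\tilde\nu_N$ is asymptotically normal with rate $N$ for $\alpha>\gamma-1/2$. They regarded the bound $\gamma<5/4$ as technical, conjectured that $\check\nu_N$ has the same limit law as $\tilde\nu_N$, and expected $\hat\nu_N$ to be slower.

Pasemann and Stannat \cite{PS} extended the method to general semilinear equations. Their criterion for asymptotic normality of the two computable estimators requires a gain of regularity that the transport term does not provide, and for \eqref{NSE} they recover the results of \cite{CGH}. Related work treats the primitive equations on a torus \cite{CHL}, local measurements \cite{ACP}, and long observation times \cite{NS}.

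Our main result covers every $\gamma>0$, which is the whole range in which the solution is a function. Theorem~\ref{main} gives the constants.

\begin{Thm}\label{intro}
Let $\gamma>0$, and let $U_0\in D(A^{\beta_0})$ with $\beta_0\ge\gamma$ and $\beta_0>1/2$.
\begin{itemize}
\item[(i)] Let $\alpha>\gamma-1$. Then $\tilde\nu_N$ and $\check\nu_N$ are consistent. The estimator $\hat\nu_N$ is consistent except in case (D) with $\gamma\ge5/4$, where it is not.
\item[(ii)] Let $\alpha>\gamma-1/2$. In case (P) the three estimators have the same Gaussian limit, with rate $N$.
\item[(iii)] Let $\alpha>\gamma-1/2$. In case (D), $\tilde\nu_N$ is asymptotically normal with rate $N$ for $\gamma<5/4$, and mixed normal with rate $N^{\gamma-1/4}$ for $\gamma\ge5/4$. The same limit theorem holds for $\check\nu_N$ if and only if $\gamma<7/4$, and for $\hat\nu_N$ if and only if $\gamma<3/4$. For $\gamma\ge7/4$ the error of $\check\nu_N$ has exact order $N^{-3/2}\log N$. For $3/4\le\gamma<5/4$ the error of $\hat\nu_N$ has exact order $N^{2\gamma-5/2}$.
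\end{itemize}
\end{Thm}

Thus the bound $\gamma<5/4$ in \cite{CGH} is sharp: both conclusions of their theorem fail from that value on. Their conjecture holds in its original range, and the equivalence of $\check\nu_N$ and $\tilde\nu_N$ persists exactly up to $7/4$.

The thresholds come from the pressure. Although $(U\cdot\nabla)U$ vanishes on the wall, $B(U)$ does not, so its expansion in Stokes eigenfunctions converges slowly however smooth the noise is. This incompatibility is familiar from deterministic regularity theory \cite{Tem82}. We compute its effect by a boundary layer expansion of the Stokes resolvent that remains valid close to the spectrum. The corrector is of the classical type \cite{VL,Kato}, and the resulting spectral asymptotics are an analogue of the leading term in the heat content expansion \cite{BG}.

The splitting of $U$ into a Gaussian part and a residual is taken from \cite{CGH}. To reach rate $N$ we add a Wick expansion, a tool used for these equations in \cite{DD}, and a commutator cancellation in the transport term. Coe, Hairer and Tolomeo \cite{CHT} used this kind of cancellation, for smooth Fourier multipliers on the torus, to compare invariant measures. Here it is needed for a sharp cutoff and in a domain.

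Section~\ref{s:set} collects the analytic and probabilistic tools. Section~\ref{s:main} explains the thresholds and states the precise theorem, which is proved in Section~\ref{s:proof}.

\section{Mathematical Setting}\label{s:set}

\subsection{The Stokes Operator}

Let $H$ be the space of divergence-free $L^2$ fields that have mean zero in case (P) and are tangent to $\partial\D$ in case (D). Let $P_H$ be the Leray projector, $A=-P_H\Delta$ and $Q_N=I-P_N$. We write $\|\cdot\|$ for the $L^2$ norm and set
\[
\mu_k=\lambda_k^{1/2},\qquad \rho=2\gamma,\qquad V_a=D(A^{a/2}),\qquad \|v\|_a=\|A^{a/2}v\|.
\]
The initial datum is deterministic and is as in Theorem~\ref{intro}. Fix $\kappa\in(0,1/4]$ with $\kappa<\rho$ and $U_0\in V_{1+\kappa}$, and put $r_0=1+\kappa$.

The letters $I,J,L$ denote dyadic numbers, $\mu_k\sim L$ means $L/2<\mu_k\le L$, and $\Pi_L$ projects on these modes. We abbreviate $L^p(0,T;X)$ to $L^pX$, and similarly for $CX$ and $C^\theta X$. The symbols $O_P,o_P$ refer to probability, and $\ep>0$ is arbitrarily small. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

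We use the following classical facts \cite{Tem,FM,Met}. For $a\ge0$ we have $V_a\subset H^a$, the projector $P_H$ is bounded on $H^a$, and $A^{-1}$ maps $H^a\cap H$ to $H^{a+2}$. In case (P), $V_a=H^a\cap H$. In case (D) this holds for $a<1/2$, while for $1/2<a\le2$ the space $V_a$ consists of the fields in $H^a\cap H$ with zero trace. Weyl's law reads
\begin{equation}\label{weyl}
\lambda_k/k\to4\pi/|\D|.
\end{equation}
The Duhamel operator $\K F(t)=\int_0^te^{-\nu(t-t')A}F(t')dt'$ maps $L^\infty V_a$ to $C^\theta V_{a'}$ if $0\le\theta<1/2$ and $a'+2\theta<a+2$. It also satisfies $\|\Pi_L\K F\|_{L^pH}\ls L^{-2}\|\Pi_LF\|_{L^pH}$.

If $v$ has only modes $\mu_k\le L$, Agmon's inequality gives $\|\nabla^mv\|_{L^\infty}\ls L^{m+1}\|v\|$. By duality,
\begin{equation}\label{local}
\sup_x\sum_{\mu_k\le L}|\nabla^m\Phi_k(x)|^2\ls L^{2m+2}.
\end{equation}

\begin{Lem}\label{window}
For $\mu\ge1$, the number of $k$ with $|\mu_k-\mu|\le\mu^{1/2}$ is $O(\mu^{3/2})$.
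\end{Lem}
\begin{proof}
Let $v$ be a unit vector in the span of these modes and $\omega=\curl v$. Then $\|\omega\|\ls\mu$, $\|\nabla\omega\|\ls\mu^2$ and $\|(\Delta+\mu^2)\omega\|\ls\mu^{5/2}$. Let $x$ be at distance at least $\mu^{-1/2}$ from $\partial\D$, and let $\chi$ be a cutoff at that scale around $x$. Then $\|(\Delta+\mu^2+i\mu^{3/2})(\chi\omega)\|\ls\mu^{5/2}$, so Fourier inversion gives
\[
|\omega(x)|^2\ls\mu^5\int_{\mathbb R^2}\frac{d\xi}{(|\xi|^2-\mu^2)^2+\mu^3}\ls\mu^{7/2}.
\]
Hence $\sum|\curl\Phi_k(x)|^2\ls\mu^{7/2}$, summed over these modes. On the remaining strip, of area $O(\mu^{-1/2})$, the sum is $O(\mu^4)$ by \eqref{local}. Integration gives $\sum\lambda_k\ls\mu^{7/2}$.
\end{proof}

\subsection{Fields that Slip Along the Wall}

This subsection concerns case (D). Let $d$ be smooth, positive in $\D$, and equal to the distance to $\partial\D$ in a collar. There $\n=\nabla d$ is the inward normal and $\tau=\nabla^\perp d$ is a unit tangent. Fix a cutoff $\chi$ supported in the collar and equal to $1$ near $\partial\D$. The trace theorem on the curves $\{d=y\}$ gives, for $\varphi$ supported in the collar,
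\begin{equation}\label{layer}
\|d^j\varphi e^{-\eta d}\|\ls\eta^{-j-1/2}\|\varphi\|_{H^1}.
\end{equation}
For $F\in H^2\cap H$, let $h\in H^2$ be the harmonic extension of $F\cdot\tau|_{\partial\D}$, and put $h_F=\chi h$. Define $G_z=A(A-z^2)^{-1}$.

\begin{Lem}\label{res}
Let $\eta=\im z\ge1$ and $F\in H^2\cap H$. Then $G_zF=h_Fe^{izd}\tau+e'+e''$, where $e',e''$ are linear in $F$ and, for $\|F\|_{H^2}\le1$,
\[
\|e'\|_{H^1}\ls|z|^{-1},\qquad \|e''\|+|z|^{-1}\|e''\|_{H^1}\ls\eta^{-3/2},\qquad \|de''\|\ls\eta^{-5/2}+|z|^{-1/2}\eta^{-3/2}.
\]
\end{Lem}
\begin{proof}
By density we may take $F$ smooth. The field $E=(iz)^{-1}\nabla^\perp(h_Fe^{izd}-h)$ has the same trace as $F$, so $G_zF-E\in D(A)$. A direct computation gives
\[
(A-z^2)(G_zF-E)=P_H\nabla^\perp\psi+izF_1,
\]
where $F_1=P_H\nabla^\perp h$ and
\[
\psi=e^{izd}\Big(2\nabla h_F\cdot\nabla d+h_F\Delta d+\frac{\Delta h_F}{iz}\Big)-\curl F.
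\]
The field $F_1$ is curl-free. It therefore lies in a fixed finite-dimensional space of smooth fields, and $\|F_1\|_{H^2}\ls1$. With $y=(A-z^2)^{-1}P_H\nabla^\perp\psi$ we obtain
\begin{equation}\label{Gz}
G_zF=h_Fe^{izd}\tau+\frac iz(\nabla^\perp h-F_1)+\Big[\frac{e^{izd}\nabla^\perp h_F}{iz}+y+\frac izG_zF_1\Big].
\end{equation}
The second term is $e'$ and the bracket is $e''$. The first term in the bracket satisfies the required bounds by \eqref{layer}.

Since $h$ is harmonic, $\Delta h_F$ is bounded in $H^1$. Thus $\|\psi\|_{L^2(\partial\D)}\ls1$, $\|\nabla\psi\|\ls|z|\eta^{-1/2}$ and $\|d\nabla\psi\|\ls|z|\eta^{-3/2}+1$. For real $\mu$ we have
\begin{equation}\label{sym}
|\mu^2-z^2|\ge\eta(\mu^2+|z|^2)^{1/2},
\end{equation}
so $\|y\|_m\ls|z|^m\eta^{-3/2}$ for $m=0,1,2$.

For the weighted bound write $-(\Delta+z^2)y+\nabla p=\nabla^\perp\psi$, with $p$ harmonic and of mean zero. Then $\|\nabla p\|\ls|z|^2\eta^{-3/2}$. The Neumann data of $p$ are $-\partial_\tau(\psi+\curl y)$. Interior estimates and duality with the Neumann problem give
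\[
\|d\nabla p\|\ls\|p\|\ls\|\psi+\curl y\|_{L^2(\partial\D)}\ls|z|^{3/2}\eta^{-3/2}.
\]
The field $\tilde y=y-z^{-2}\nabla p$ has $\|\tilde y\|\ls\eta^{-3/2}$ and $d\tilde y\in H^1_0$, and
\[
-(\Delta+z^2)(d\tilde y)=d\nabla^\perp\psi-2\sum_j\partial_j(\tilde y\,\partial_jd)+\tilde y\Delta d.
\]
Applying \eqref{sym} to the Dirichlet Laplacian gives
\[
\|d\tilde y\|\ls(|z|\eta)^{-1}\|d\nabla\psi\|+\eta^{-1}\|\tilde y\|\ls\eta^{-5/2}+(|z|\eta)^{-1}.
\]
Hence $y$ satisfies the bounds claimed for $e''$.

Finally, let $C_z$ be the operator norm of $G_z$ from $H^2\cap H$ to the norm $\eta^{1/2}\|v\|+\eta^{1/2}|z|^{-1}\|v\|_{H^1}+\eta\|dv\|$. By \eqref{Gz}, $C_z\ls1+C_z/|z|$. Since $C_z$ is locally bounded, $C_z\ls1$. So $z^{-1}G_zF_1$ also satisfies the bounds for $e''$.
\end{proof}

For a function $g$ on $\partial\D$, let $\T g$ be the solution of the homogeneous stationary Stokes system with boundary value $g\tau$. Integration by parts gives
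\begin{equation}\label{T}
\la\T g,Av\ra=\int_{\partial\D}g\,\curl v,\qquad v\in D(A).
\end{equation}
By \eqref{T}, elliptic regularity and interpolation, $\T$ maps $H^{a-1/2}(\partial\D)$ to $H^a\cap H$ for $0\le a\le2$. Consequently, for $F\in H^a\cap H$,
\begin{equation}\label{circ}
F^\circ:=F-\T(F\cdot\tau)\quad\text{satisfies}\quad\|F^\circ\|_a\ls\|F\|_{H^a},\qquad 1/2<a\le2.
\end{equation}
Put $\Y=H^{2/3}(\partial\D)$. Its embedding in $L^2(\partial\D)$ is Hilbert--Schmidt.

\begin{Lem}\label{slip}
We have $\|\Pi_L\T\|_{L^2(\partial\D)\to H}+\|\Pi_L\T\|_{HS(\Y,H)}\ls L^{-1/2}$. For $g\in L^2(\partial\D)$ and $\beta>1/4$,
\[
\lambda_N^{1/2-2\beta}\|A^\beta P_N\T g\|^2\longrightarrow\frac{\|g\|^2_{L^2(\partial\D)}}{2\pi(\beta-1/4)}.
\]
\end{Lem}
\begin{proof}
The bounds follow from \eqref{T} and $\|\curl v\|_{L^2(\partial\D)}^2\ls\|v\|_1\|v\|_2$. They reduce the limit to the case of smooth $g$ with unit $L^2$ norm. Let $m(\lambda)=\sum_{\lambda_k\le\lambda}\lambda_k^2\la\T g,\Phi_k\ra^2$. By Lemma~\ref{res},
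\[
\int_0^\infty\frac{dm(\lambda)}{(\lambda+\eta^2)^2}=\|G_{i\eta}\T g\|^2=\frac{1+o(1)}{2\eta}\qquad(\eta\to\infty).
\]
Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} says that, for nondecreasing $m$, this is equivalent to $\lambda^{-3/2}m(\lambda)\to2/(3\pi)$. Summation by parts gives the limit.
\end{proof}

\subsection{The Stochastic Stokes Equation and Limit Theorems}

Let $Z=\sum z_k\Phi_k$ solve $dZ+\nu AZ\,dt=A^{-\gamma}dW$ with $Z(0)=0$. The $z_k$ are independent Ornstein--Uhlenbeck processes, and $\sigma_k^2(t):=\E z_k(t)^2\ls\mu_k^{-2\rho-2}$. By \eqref{local},
\[
\E|\nabla^m\Pi_L(Z(t,x)-Z(t',x))|^2\ls L^{2m-2\rho}\min(1,L^2|t-t'|).
\]
Gaussian moment bounds, Sobolev embedding and Kolmogorov's criterion then give, for $a\ge0$, $0\le\theta<1/2$ and $a+2\theta<\rho$,
\begin{equation}\label{Zreg}
Z\in C^\theta\big(V_a\cap C^a(\overline\D)\big)\ \text{ a.s.},\qquad \|Q_nZ\|_{L^\infty C^a}=O_P(\mu_n^{a-\rho+\ep}).
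\end{equation}
As in \cite[Lemma 2.1]{CGH}, $\int_0^Tz_k^2dt$ has mean $(1+o(1))T\lambda_k^{-1-2\gamma}/(2\nu)$ and variance $O(\lambda_k^{-3-4\gamma})$. By \eqref{weyl} and Chebyshev's inequality, for $\beta>\gamma-1$,
\begin{equation}\label{LLN}
\lambda_N^{-2(\beta-\gamma+1)}\int_0^T\|A^{1+\beta}P_NZ\|^2dt\to\frac{T|\D|}{16\pi\nu(\beta-\gamma+1)}\quad\text{in probability}.
\end{equation}

The next two lemmas let us pair $Z$ with fields that depend on $Z$ in an arbitrary way. For an array $c$ and $\mathbf r=(r_1,r_2,r_3)$, put $\|c\|_{\mathbf r}^2=\sum c_{ijk}^2\mu_i^{-2r_1}\mu_j^{-2r_2}\mu_k^{-2r_3}$.

\begin{Lem}\label{wick}
Let $r_l\le\rho+1$ for $l=1,2,3$. In the trilinear form with coefficients $c_{ijk}$, insert $Z(t)$ in some slots, with Wick ordering, and vectors $v^l\in V_{r_l}$ in the others. The result is bounded by $\xi(t)\prod\|v^l\|_{r_l}$, where $\xi(t)$ does not depend on the vectors and $\E\xi(t)^2\ls\|c\|_{\mathbf r}^2$.
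\end{Lem}
\begin{proof}
Take for $\xi(t)$ the Hilbert--Schmidt norm of the random form in the remaining slots. Orthogonality of Wick monomials and $\sigma_k^2\ls\mu_k^{-2r_l}$ give the bound.
\end{proof}

\begin{Lem}\label{avg}
Let $e_{N,k}$ be deterministic vectors in a separable Hilbert space $X$. Suppose that $\sum_k\mu_k^{-2\rho-2}\|e_{N,k}\|_X^2\ls1$ and that $e_{N,k}\to0$ for each $k$. If random elements $v_N$ converge almost surely in $L^2X$, then $\int_0^T\sum_kz_k\la e_{N,k},v_N\ra_X\,dt=o_P(1)$.
\end{Lem}
\begin{proof}
The process $\sum_kz_ke_{N,k}$ is $O_P(1)$ in $L^2X$. The limit of $v_N$ can be approximated in probability by a random element that takes finitely many values, each a step function. So it suffices to treat $v_N=1_{[t_1,t_2]}x$ with $x$ deterministic. Since $\E(\int_{t_1}^{t_2}z_k\,dt)^2\ls\mu_k^{-2\rho-4}$, the variance then tends to zero.
\end{proof}

We also need a standard form of the stable central limit theorem; compare \cite[Chapter IX]{JS}.

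\begin{Lem}\label{clt}
Let $\psi_N$ be continuous $H$-valued processes adapted to $W$. Suppose that $\int_0^T\|\psi_N\|^2dt\to C<\infty$ and $\int_0^T|\la\psi_N,\Phi_k\ra|dt\to0$ in probability, for each $k$. Then $\int_0^T\la\psi_N,dW\ra\to C^{1/2}\zeta$ stably in law, with $\zeta$ standard normal and independent of $W$.
\end{Lem}
\begin{proof}
Let $M_N$ be the integral stopped when its quadratic variation reaches $m$. The variables $X_N=\exp(i\xi M_N(T)+\frac12\xi^2\la M_N\ra_T)$ are bounded. Let $M'=\int\la\varphi,dW\ra$, where $\varphi$ is deterministic, bounded and has finitely many modes. Then $\la M_N,M'\ra_T$ is bounded and tends to zero. The stochastic exponential $\mathcal E(i\xi M_N+M')$ has mean one, so $\E[X_N\mathcal E(M')_T]\to1$. Hence $X_N\to1$ weakly in $L^2(\sigma(W))$. Test against $e^{-\xi^2(C\wedge m)/2}$ times a bounded variable, and let $m\to\infty$.
\end{proof}

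\subsection{The Nonlinear Term}

Write $b(u,v,w)=\int(u\cdot\nabla v)\cdot w$, which is antisymmetric in $v,w$ for $u\in H$. Put
\[
B(u,v)=P_H(u\cdot\nabla v),\qquad \LL_uv=B(u,v)+B(v,u),\qquad b_{ijk}=b(\Phi_i,\Phi_j,\Phi_k).
\]
For $a\ge0$, with $a<3/2$ in case (D), we have
\begin{equation}\label{prod}
\|B(u)\|_{a-1}\ls\|u\otimes u\|_{H^a}\ls\|u\|_{L^\infty}\|u\|_{H^a}.
\end{equation}
The same bound holds for $\|B(u)\|_{H^{a-1}}$ for all $a\ge1$. By \eqref{local}, $\sum_i\mu_i^{-2r_0}|\Phi_i(x)|^2\ls1$. Integration by parts and Bessel's inequality therefore give
\begin{equation}\label{HSL}
\sum_{i,j}\mu_i^{-2r_0}\la\LL_{\Phi_i}\Phi_j,w\ra^2\ls\|w\|_1^2,\qquad \sum_i\mu_i^{-2r_0}\|\LL_{\Phi_i}v\|_{-1}^2\ls\|v\|^2.
\end{equation}
Call $j$ and $k$ \emph{near} if $|\mu_j-\mu_k|\le(\mu_j+\mu_k)^{1/2}$, and \emph{far} otherwise.

\begin{Lem}\label{B}
For every $k$, every $a\ge0$, and every $\Theta=\sum_{\mu_j\sim J}c_jB(\Phi_j)$ with $|c_j|\le1$:
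\begin{itemize}
\item[(i)] $\sum_{i,j}\mu_i^{-2r_0}b_{ijk}^2\ls\mu_k^2$;
\item[(ii)] $\sum_i\sum_{j\text{ far from }k}\mu_i^{-2r_0}b_{ijk}^2+\sum_{i,j}\mu_i^{-2r_0}b_{jik}^2\ls\mu_k^{2-\kappa/3}$;
\item[(iii)] $\sum_{\mu_i\sim I,\,\mu_j\sim J}\|B(\Phi_i,\Phi_j)\|_{H^a}^2\ls I^2J^2\max(I,J)^{2+2a}$, and $\|\Theta\|_{H^a}\ls J^{3+a}$;
\item[(iv)] $\|\Theta\|_{-1}\ls J^2$ and $\|\Theta\|_{-r_0}\ls J^{2-\kappa/9}$.
\end{itemize}
\end{Lem}
\begin{proof}
Bessel's inequality gives $\sum_jb_{ijk}^2\le\int|\Phi_i|^2|\nabla\Phi_k|^2$. This proves (i), and shows that the terms with $\mu_i>m$ contribute $O(m^{-2\kappa}\mu_k^2)$. The sum $\sum_jb_{jik}^2$ is bounded both by $\int|\nabla\Phi_i|^2|\Phi_k|^2$ and by $\int|\Phi_i|^2|\nabla\Phi_k|^2$. Use the first bound for $\mu_i\le\mu_k$ and the second otherwise. The second sum in (ii) is then $O(\mu_k^{2-2\kappa})$.

For the first sum in (ii), let $u=\Phi_i$ and $v,w\in D(A)$, and write $Av=-\Delta v+\nabla p_v$. Integrating by parts and using $u\cdot\nabla v-v\cdot\nabla u\in H$, we find
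\[
b(u,v,Aw)+b(u,w,Av)=\int\sum_{l,m}(\partial_lu_m+\partial_mu_l)\,\partial_lv\cdot\partial_mw+(v\cdot\nabla u)\cdot\nabla p_w+(w\cdot\nabla u)\cdot\nabla p_v.
\]
For $w=\Phi_k$ the right side is $O(\|\nabla u\|_{L^\infty}\|(A+\lambda_k)v\|)$. By duality in $v$,
\[
\sum_j\Big(\frac{\lambda_k-\lambda_j}{\lambda_k+\lambda_j}\Big)^2b_{ijk}^2\ls\|\nabla\Phi_i\|_{L^\infty}^2\ls\mu_i^4.
\]
So the far terms with $\mu_i\le m$ contribute $O(m^4\mu_k)$. Taking $m=\mu_k^{1/6}$ proves (ii).

Part (iii) follows from \eqref{local} for integer $a$, and by interpolation in general. The first bound in (iv) also follows from \eqref{local}.

For the last bound, let $A\Phi=\mu^2\Phi$ with $\|\Phi\|=1$, and put $\omega=\curl\Phi$. Then $\mu^2\Phi=-\nabla^\perp\omega+\nabla p$. For $u\in V_4\subset C^2$ we get
\[
b(\Phi,\Phi,u)=\int\omega\,\Phi^\perp\cdot u=\int\omega\,u\cdot\Psi,\qquad \Psi=\mu^{-2}\nabla^\perp p.
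\]
In case (P) this vanishes. In case (D), $\Psi$ is harmonic and $\|d^m\nabla^m\Psi\|\ls1$. Split the integral with a cutoff at distance $y$ from the wall. Near the wall, integrate the curl by parts and use $|u|\ls d\|u\|_4$. Away from the wall, use $\omega=-\mu^{-2}\Delta\omega$ and integrate by parts twice. This yields
\[
|b(\Phi,\Phi,u)|\ls\big(\|\Phi\|_{L^2(d<2y)}+(\mu y)^{-1}\big)\|u\|_4.
\]
By \eqref{local}, $\|\Theta\|_{-4}\ls J^2(y^{1/2}+(Jy)^{-1})$, which is $O(J^{5/3})$ for $y=J^{-2/3}$. Interpolate with the bound in $V_{-1}$.
\end{proof}

In case (D), let $u\in V_a$ with $a>3/2$, and write $B(u)=u\cdot\nabla u+\nabla p$. The trace of $B(u)$ is $g(u)\tau$, where $g(u)=\partial_\tau p$.

\begin{Lem}\label{trace}
The map $g$ extends to a continuous quadratic map into $\Y$ on the fields in $C^{7/8}(\overline\D)\cap H$ that vanish on $\partial\D$. If $g(u)=0$, then $\int_\D u_1u_2\,dx=0$.
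\end{Lem}
\begin{proof}
For smooth $\varphi$ we have $\int\nabla p\cdot\nabla\varphi=\int u\otimes u:\nabla^2\varphi$. If $\mathcal N$ is the Neumann function of $\D$, it follows that
\[
g(u)(x)=\int_\D\partial_{\tau_x}\nabla_y^2\mathcal N(x,y):(u\otimes u)(y)\,dy.
\]
The classical bounds $|\nabla_x^m\nabla_y^2\mathcal N|\ls|x-y|^{-2-m}$ hold up to the boundary \cite{Kra}. Moreover $|u(y)|^2\le\|u\|_{C^{7/8}}^2|x-y|^{7/4}$ for every $x\in\partial\D$. So the integrand is $O(|x-y|^{-5/4})$ and its derivative in $x$ is $O(|x-y|^{-9/4})$. The formula thus defines a bounded quadratic map into $C^{3/4}(\partial\D)\subset\Y$.

Now take $\varphi=x_1x_2$. Its normal derivative is the tangential derivative of its harmonic conjugate, so $2\int_\D u_1u_2=\pm\frac12\int_{\partial\D}(x_1^2-x_2^2)\,g(u)$.
\end{proof}

\subsection{Existence, Uniqueness and Nondegeneracy}

The solution of \eqref{NSE} is $U=Z+R$, where
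\begin{equation}\label{R}
\partial_tR+\nu AR+B(Z+R)=0,\qquad R(0)=U_0.
\end{equation}
For every path $Z\in C(H\cap L^4)$ this equation has a unique solution $R\in CH\cap L^2V_1$, obtained as a Galerkin limit; see \cite{Fla}. In particular $U$ is adapted. We write
\[
R=S+R_1,\qquad S(t)=e^{-\nu tA}U_0,\qquad R_1=-\K B(U).
\]

\begin{Lem}\label{bdd}
If $Z\in C(H\cap C^\ep(\overline\D))$, then $R\in L^\infty V_a$ for some $a>1$.
\end{Lem}
\begin{proof}
For small $a>0$ we have $\|U\otimes U\|_{H^a}\ls1+\|R\|_a+\|R\|_{1/2}\|R\|_{a+1/2}$, with a constant depending on $Z$. The energy estimate in $V_a$, performed on the Galerkin approximations, gives
\[
\frac d{dt}\|R\|_a^2\ls(1+\|R\|_{1/2}^4)(1+\|R\|_a^2).
\]
Since $R\in L^4V_{1/2}$, we get $R\in L^\infty V_a$. If $R\in L^\infty V_a$ with $0<a\le1/2$, Sobolev embedding gives $B(U)\in L^\infty V_{2a-2}$, and hence $R\in L^\infty V_{a'}$ for all $a'<2a$. By iteration $R\in L^\infty V_a$ for all $a<1$. Then $U\otimes U\in L^\infty H^a$ for small $a>0$, and one more application of $\K$ finishes the proof.
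\end{proof}

\begin{Lem}\label{nondeg}
Let $5/4\le a\le2$ and $a<\rho$. If $j$ is a nonzero continuous polynomial on $V_a$, then $\int_0^Tj(U)dt\ne0$ almost surely.
\end{Lem}
\begin{proof}
The map $U\mapsto Z=U-S+\K B(U)$ is a continuous polynomial on $CV_a$. By Lemma~\ref{bdd} and \eqref{prod}, it is a bijection from paths starting at $U_0$ to paths starting at $0$. Its derivative is the identity plus a Volterra operator with kernel $O((t-t')^{-7/8})$, so it is invertible. Hence $\Psi(Z)=\int_0^Tj(U)dt$ is real analytic in $Z$. It is not identically zero, as one sees from a path $U$ that moves quickly to a point where $j\ne0$ and stays there.

Choose Cameron--Martin directions $h_m$ that are dense in the path space. For every $Z$ there is an $m$ with $\Psi(Z+h_m)\ne0$. The event $\{\Psi(Z)=0,\ \Psi(Z+h_m)\neq0\}$ meets each line parallel to $h_m$ in a countable set. The conditional laws on these lines are Gaussian, so each such event is null.
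\end{proof}

\section{The Estimators: Heuristics and the Main Result}\label{s:main}

From now on put
\[
K=\mu_N,\qquad s=1+2\alpha,\qquad f=A^sP_N,\qquad I_N(\beta)=\int_0^T\|A^{1+\beta}U^N\|^2dt.
\]
Substituting the equation for $U^N$ in \eqref{est} gives
\begin{equation}\label{rep}
\tilde\nu_N-\nu=-\frac{\int_0^T\la A^{s-\gamma}U^N,dW\ra}{I_N(\alpha)},\qquad
\hat\nu_N-\tilde\nu_N=\frac{\hat E_N}{I_N(\alpha)},\qquad
\check\nu_N-\tilde\nu_N=\frac{\check E_N}{I_N(\alpha)},
\end{equation}
where
\[
\hat E_N=\int_0^T\la B(U),fU\ra dt,\qquad \check E_N=\int_0^T\la B(U)-B(U^N),fU\ra dt.
\]

Here is the heuristic picture in case (D). Write $g=g(U)$. At high frequencies $R$ is close to $-\nu^{-1}A^{-1}\T g$, whose dyadic block at frequency $K$ has size $K^{-5/2}$. The block of $Z$ has size $K^{-2\gamma}$, so the wall dominates once $\gamma>5/4$. Set
\[
\gamma_*=\gamma\ \text{ in case (P)},\qquad \gamma_*=\min(\gamma,5/4)\ \text{ in case (D)},\qquad \rho_*=2\gamma_*.
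\]
The stochastic integral in \eqref{rep} then has size $K^{2s-\rho-\rho_*}$. We will see that the wall contributes $K^{2s-3}$ to $\hat E_N$ and $K^{2s-6}\log K$ to $\check E_N$. Comparing these sizes gives the thresholds $3/4$ and $7/4$.

The limits involve two functionals of the path in case (D):
\[
\G=\int_0^T\!\!\int_{\partial\D}g^2\quad(\gamma\ge3/4),\qquad
\J=\int_0^T\!\!\int_{\partial\D}(\Delta U\cdot\n)\,g^2\quad(\gamma>3/2).
\]
Recall that $\n$ points inward. Define
\[
\mathcal I=\frac{T|\D|}{16\pi\nu}\,1_{\{\gamma=\gamma_*\}}+\frac{\G}{2\pi\nu^2}\,1_{\{\text{case (D)},\ \gamma\ge5/4\}}.
\]

\begin{Thm}\label{main}
Let $\gamma>0$, and let $U_0\in D(A^{\beta_0})$ with $\beta_0\ge\gamma$ and $\beta_0>1/2$. Whenever they are defined, $\G$ and $\J$ are almost surely finite and nonzero. Limits below are in probability, except in (ii).
\begin{itemize}
\item[(i)] Let $\alpha>\gamma-1$. Then $\tilde\nu_N\to\nu$ and $\check\nu_N\to\nu$. Also $\hat\nu_N\to\nu$ in case (P), and in case (D) with $\gamma<5/4$. In the remaining cases,
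\[
\hat\nu_N\to\nu\Big(1+\frac{8\G}{\nu T|\D|}\Big)^{-1}\ \text{ if }\gamma=5/4,\qquad \hat\nu_N\to0\ \text{ if }\gamma>5/4.
\]
\end{itemize}
Now let $\alpha>\gamma-1/2$.
\begin{itemize}
\item[(ii)] With $\zeta$ standard normal and independent of $W$,
\[
\lambda_N^{1+\gamma-\gamma_*}(\tilde\nu_N-\nu)\to\frac{\alpha-\gamma_*+1}{\sqrt{(2\alpha-\gamma-\gamma_*+1)\,\mathcal I}}\;\zeta\qquad\text{stably in law}.
\]
\item[(iii)] In case (P), and in case (D) with $\gamma<3/4$, we have $\lambda_N(\hat\nu_N-\tilde\nu_N)\to0$. In case (D) with $3/4\le\gamma<5/4$,
\[
\lambda_N^{5/2-2\gamma}(\hat\nu_N-\tilde\nu_N)\to-\frac{8(\alpha-\gamma+1)}{\alpha-1/4}\,\frac{\G}{T|\D|}.
\]
\item[(iv)] In case (P), and in case (D) with $\gamma<7/4$, we have $\lambda_N^{1+\gamma-\gamma_*}(\check\nu_N-\tilde\nu_N)\to0$. In case (D) with $\gamma\ge7/4$,
\[
\frac{\lambda_N^{3/2}}{\log\lambda_N}(\check\nu_N-\nu)\to-\frac{\alpha(4\alpha-1)}{\pi}\,\frac{\J}{\G}.
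\]
\end{itemize}
\end{Thm}

Theorem~\ref{intro} follows by \eqref{weyl}. For $\gamma>1$ our hypothesis is $U_0\in D(A^\gamma)$, the one under which the proofs in \cite{CGH} are written. We do not treat the rougher data allowed in their Remark 4.1. In their range of $\gamma$, the variance in (ii) agrees with theirs once their constant $\lambda_1$ is read as the Weyl constant $4\pi/|\D|$.

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{Regularity of the Residual}

Let $\bar r=\rho+1$ in case (P) and $\bar r=\min(\rho+1,5/2)$ in case (D).

\begin{Prop}\label{reg}
The following hold almost surely.
\begin{itemize}
\item[(i)] We have $S\in CV_\rho\cap CV_{r_0}\cap L^2V_{\rho+1}$, and $R_1\in CV_r$ for $r<\bar r$. For such $r$, $\sup_tt^{\theta}\|R(t)\|_r<\infty$ with $\theta=(r-\rho)_+/2<1/2$. Also $U\in CV_a$ for $a<\rho_*$.
\item[(ii)] In case (D) with $\rho\ge3/2$, we have $g\in L^2\Y$ and $\|g-g(U^n)\|_{L^2\Y}=O_P(\mu_n^{-1/16})$. Moreover $U\in L^3H^a$ for $a<\min(\rho,19/6)$, and
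\begin{equation}\label{Y}
R=Y-\nu^{-1}A^{-1}\T g,\qquad Y\in L^2V_r\ \text{ for all }r<\rho_*+1.
\end{equation}
\end{itemize}
\end{Prop}
\begin{proof}
The claims about $S$ follow from the spectral theorem. By Lemma~\ref{bdd}, $U$ is bounded. By \eqref{prod}, $U\in L^\infty V_a$ implies $R_1\in CV_{a+1-\ep}$, provided $a<3/2$ in case (D). Iterating and using \eqref{Zreg} gives (i).

In (ii) we have $\|R(t)\|_{31/16}\ls t^{-7/32}$, and $H^{15/8}\subset C^{7/8}$. Together with \eqref{Zreg} this gives $U\in L^4C^{7/8}$ and $\|Q_nU\|_{L^4C^{7/8}}=O_P(\mu_n^{-1/16})$. Lemma~\ref{trace} yields the claims about $g$. If $\rho=3/2$, the remaining claims follow from (i) and Lemma~\ref{slip}.

Let $\rho>3/2$ and $5/2<r<\rho_*+1$, and write $F=B(U)$. Then $F\in L^\infty H^{r-2}$. For $2\theta<\rho_*-3/2$, each of $Z,S,R_1$ lies in $C^\theta V_{3/2}$, so $F\in C^\theta V_{1/2-\ep}$. In the identity
\[
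\nu AR_1(t)+F(t)=e^{-\nu tA}F(t)+\nu\int_0^tAe^{-\nu(t-t')A}\big(F(t)-F(t')\big)dt',
\]
the integral is therefore bounded in $V_{r-2}$. The first term on the right is $O(t^{-(r-5/2+\ep)/2})$ in $V_{r-2}$. This function of $t$ is in $L^2$, and it is in $L^3$ if $r<19/6$. Elliptic regularity gives the claim about $U$. Writing $F=F^\circ+\T g$ and using \eqref{circ} gives \eqref{Y}.
\end{proof}

\begin{Lem}
Almost surely, $0<\G<\infty$ and $0<|\J|<\infty$.
\end{Lem}
\begin{proof}
Apply Lemma~\ref{nondeg} with $a=5/4$ and $j(u)=(\int u_1u_2)^2$. By Lemma~\ref{trace}, $\G>0$.

Next, $\Delta u\cdot\n=-\partial_\tau\curl u$ lies in $H^{-1/2}(\partial\D)$ for $u\in V_2$, and $\Y$ is an algebra. So $j(u)=\int_{\partial\D}(\Delta u\cdot\n)g(u)^2$ is a continuous polynomial on $V_2$. It remains to show that $j\ne0$.

Take a smooth, compactly supported $u\in H$ with $\int u_1u_2\ne0$. A localized oscillating shear along a diagonal will do. Then $g(u)$ is a nonzero tangential derivative, so $g(u)^2$ is nonconstant on some component of $\partial\D$. For $v=\nabla^\perp(\frac12\chi d^2\psi)$, the derivative of $j$ at $u$ in the direction $v$ is $-\int_{\partial\D}g(u)^2\partial_\tau\psi$. This is nonzero for a suitable smooth $\psi$.
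\end{proof}

\subsection{Consistency of the Estimators}

\begin{Prop}\label{info}
For $\beta>\gamma-1$,
\begin{equation}\label{I}
\lambda_N^{-2(\beta-\gamma_*+1)}I_N(\beta)\to\frac{\mathcal I}{\beta-\gamma_*+1}\quad\text{in probability}.
\end{equation}
In case (D) with $\gamma\ge5/4$ and $\alpha>\gamma-1$, we also have
\begin{equation}\label{Ehat}
K^{3-2s}\hat E_N\to-\frac{\G}{2\pi\nu(\alpha-1/4)}\quad\text{in probability}.
\end{equation}
\end{Prop}
\begin{proof}
In case (P), or if $\gamma<5/4$, we have $R\in L^2V_r$ for some $r>\rho$. So $R$ is negligible and \eqref{LLN} gives \eqref{I}.

Otherwise $\beta>1/4$, and by \eqref{Y} with $r=3$,
\[
A^{1+\beta}U^N=A^{1+\beta}P_NZ-\nu^{-1}A^\beta P_N\T g+o_P(K^{2\beta-1/2})\quad\text{in }L^2H.
\]
The squared norms of the two main terms are given by \eqref{LLN}, and by Lemma~\ref{slip} with dominated convergence. Let $\T^*:H\to\Y$ be the adjoint of $\T$. Their scalar product is $o_P(K^{4\beta-1})$, because $g\in L^2\Y$ and
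\[
\E\|\T^*A^{1+2\beta}P_NZ(t)\|_\Y^2\ls\sum_{L\le2K}L^{8\beta+1-2\rho}=o(K^{8\beta-2}).
\]
This proves \eqref{I}. Since $B(U)^\circ\in L^\infty V_1$, we have $A^\alpha P_NB(U)=A^\alpha P_N\T g+o_P(K^{2\alpha-1/2})$ in $L^2H$. Pairing this with the expansion above, for $\beta=\alpha$, proves \eqref{Ehat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The stochastic integral in \eqref{rep} has quadratic variation $I_N(2\alpha-\gamma)\ls\lambda_N^{2(\alpha-\gamma)_+}I_N(\alpha)$. By \eqref{I} this is $o_P(I_N(\alpha)^2)$, so $\tilde\nu_N\to\nu$.

In case (P), or if $\gamma<5/4$, choose $a\in((\rho-1)_+,\rho)$ for which \eqref{prod} holds. By \eqref{Zreg} and Proposition~\ref{reg}, $B(U)$ and $B(U^N)$ are $O_P(1)$ in $L^2V_{a-1}$. Their images under $A^\alpha P_N$ are therefore $o_P(I_N(\alpha)^{1/2})$ in $L^2H$. By the Cauchy--Schwarz inequality, $\hat E_N$ and $\check E_N$ are $o_P(I_N(\alpha))$.

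In case (D) with $\gamma\ge5/4$ we have $U\in CV_{5/2-\ep}$, so $\|B(U)-B(U^N)\|_{L^2H}=O_P(K^{-3/2+\ep})$. Again $\check E_N=o_P(I_N(\alpha))$. By Proposition~\ref{info}, $\hat\nu_N\to\nu-\G/(2\pi\nu\mathcal I)$, which is the stated limit.
\end{proof}

\subsection{Asymptotic Normality and Mixed Normality}

For the rest of the paper $\alpha>\gamma-1/2$, that is, $s>\rho$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Apply Lemma~\ref{clt} to $\psi_N=K^{\rho+\rho_*-2s}A^{s-\gamma}U^N$. Each fixed mode tends to zero. By \eqref{I} with $\beta=2\alpha-\gamma$, the limit $C$ equals $\mathcal I/(2\alpha-\gamma-\gamma_*+1)$. Now use \eqref{rep} and \eqref{I} with $\beta=\alpha$.
\end{proof}

\subsection{The Linear Estimator}

The next proposition, with \eqref{rep} and \eqref{I}, proves Theorem~\ref{main}(iii). It also proves (iv) in case (P) and for $\gamma<3/4$.

\begin{Prop}\label{flux}
In case (P), and in case (D) with $\rho<3/2$, both $\hat E_N$ and $\check E_N$ are $o_P(K^{2s-2\rho})$. In case (D) with $3/2\le\rho<5/2$, the limit \eqref{Ehat} holds.
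\end{Prop}
\begin{proof}
Put $\delta_0=\min(\kappa/10,s-\rho)$ and $\delta=\delta_0/(4\rho+2)$. Choose $n\le N$ with $M:=\mu_n\asymp K^{1-\delta}$. Let $r\in[r_0,\bar r)$; it will be taken close to $\bar r$. Write $u_k=\la U,\Phi_k\ra$ and $f_k=\lambda_k^s1_{k\le N}$.

\emph{Step 1: Wick expansion.} Define $[u_iu_ju_k]$ by
\[
u_iu_ju_k=[u_iu_ju_k]+\delta_{ij}\sigma_j^2u_k+\delta_{ik}\sigma_k^2u_j+\delta_{jk}\sigma_k^2u_i.
\]
It is symmetric in the indices. Substituting $U=Z+R$ expands it into the Wick ordered terms of Lemma~\ref{wick}. By Proposition~\ref{reg}(i), $\|R\|_{r_0}$ is bounded and $\|R\|_r^2$ is bounded by a random multiple of an integrable power of $t$. Therefore
\begin{equation}\label{cubic}
\int_0^T\sum c_{ijk}[u_iu_ju_k]\,dt=O_P(\|c\|_{\mathbf r})\qquad\text{for }\mathbf r=(r_0,r,r)\text{ or }(r,r_0,r).
\end{equation}
Similarly, $\int_0^T\la\Theta,U\ra dt=O_P(\sup_t\|\Theta(t)\|_{-r})$ for deterministic $\Theta$.

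Our arrays will be restrictions of $b_{ijk}f_k$. The $\delta_{jk}$ terms vanish because $b_{ikk}=0$. The $\delta_{ik}$ terms pair $U^n$ or $Q_nU$ with a partial sum of $\sum_k\sigma_k^2f_kB(\Phi_k)$. By Lemma~\ref{B}(iv) they are $O_P(K^{2s-2\rho-\delta_0})$, which is negligible in all cases.

\emph{Step 2: interactions with a high mode.} We claim that
\begin{equation}\label{high}
\int_0^T\la B(U)-B(U^n),fU\ra dt=O_P(K^{2s+2-2r-\delta_0/2}).
\end{equation}
The integrand is $b(U,Q_nU,fU)+b(Q_nU,U^n,fU)$. Use the weights $(r_0,r,r)$ for the first array and $(r,r_0,r)$ for the second. By Lemma~\ref{B}(ii), the second array, and the part of the first with $j,k$ far, have squared norms
\[
\ls M^{-2r}\sum_{k\le N}\mu_k^{4s-2r+2-\kappa/3}\ls M^{-2r}K^{4s-2r+4-\kappa/3}.
\]
In the part with $j,k$ near, antisymmetry lets us replace the array by $\frac12b_{ijk}(1_{j>n}f_k-1_{k>n}f_j)$. The bracket vanishes unless $M\ls\mu_j\asymp\mu_k\ls K$. It is $O(\mu_k^{2s-1/2})$ unless $\mu_k$ is within $O(K^{1/2})$ of $K$ or within $O(M^{1/2})$ of $M$. By Lemma~\ref{window} there are $O(K^{3/2})$ such exceptional $k$. Lemma~\ref{B}(i) then bounds the squared norm by $CM^{-2r}K^{4s-2r+7/2}$.

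For the $\delta_{ij}$ term, Lemma~\ref{B}(iv) gives $\|f\sum_{j>n}\sigma_j^2B(\Phi_j)\|_{-r}\ls K^{2s+1-r}M^{-2\rho}$. All these contributions are $O_P(K^{2s+2-2r-\delta_0}(K/M)^{2\rho+1})$, which proves \eqref{high}.

\emph{Step 3: interactions of low modes.} Let $a>(r-2)_+$, with $a<1/2$ in case (D). Consider $b_{ijk}f_k$ on $i,j\le n$ and $\mu_k\sim L$. Split it into the parts $i\le j$ and $i>j$, and give the weight $r_0$ to the smaller of the two indices. We claim that both parts have norm
\begin{equation}\label{low}
\ls L^{2s+2-2r}\min(1,M/L)^{a+2-r}.
\end{equation}
Terms with $\max(\mu_i,\mu_j)>L$ occur only when $L<M$, and for them Lemma~\ref{B}(i),(ii) gives the claim. For the other terms use $\sum_{\mu_k\sim L}b_{ijk}^2\ls L^{-2a}\|B(\Phi_i,\Phi_j)\|_{H^a}^2$ and Lemma~\ref{B}(iii). Their squared norm is
\[
\ls L^{4s-2r-2a}\sum_{I\le J\ls\min(L,M)}I^{-2\kappa}J^{4+2a-2r},
\]
which proves \eqref{low}. The $\delta_{ij}$ term obeys the same bound, because $1-2\rho\le2-r$ and Lemma~\ref{B}(iii),(iv) gives
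\[
\Big\|\Pi_L\sum_{j\le n}\sigma_j^2B(\Phi_j)\Big\|\ls L^{-a}\sum_{J\ls\min(L,M)}J^{1+a-2\rho}+1_{L<M}L^{1-2\rho}.
\]

In case (P), or if $\rho<3/2$, we can fix an admissible $a>(\rho-1)_+$. The sum of \eqref{low} over $L\le2K$ is then $O(K^{2s+2-2r-\delta'})$, with $\delta'>0$ independent of $r$. Taking $r$ close to $\rho+1$ gives $\hat E_N=o_P(K^{2s-2\rho})$. The argument used only the independence of the $z_k$, upper bounds on their variances, and upper bounds on $R$. It therefore applies with $U^N$ in place of $U$, and subtraction gives the claim for $\check E_N$.

\emph{Step 4: the wall term.} Now consider case (D) with $3/2\le\rho<5/2$. Then $2s>3$, and we take $r=5/2-\ep$. Write $\simeq$ for equality up to $o_P(K^{2s-3})$, and put $f'=fQ_n$ and $g_n=g(U^n)$.

The term \eqref{high} is negligible. By \eqref{low}, the modes $k\le n$ contribute $O_P(M^{2s-3+2\ep})$, which is also negligible. For $k>n$ write $B(U^n)=B(U^n)^\circ+\T g_n$. By \eqref{circ}, Step 3 applies to $B(U^n)^\circ$ with $a=1$, and gives a contribution of order
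\begin{equation}\label{gain}
\sum_{M\le L\le2K}L^{2s-3+2\ep}(M/L)^{1/2}=o(K^{2s-3}).
\end{equation}
By Lemma~\ref{slip}, $\|\T^*f'U\|_{L^2\Y}=O_P(K^{2s-3+\ep})$. Proposition~\ref{reg}(ii) thus lets us replace $g_n$ by $g$, so
\[
\hat E_N\simeq\int_0^T\la\T g,f'(Z+S-\K B(U))\ra dt.
\]
The term with $Z$ is negligible by Lemma~\ref{avg}, with $X=\Y$ and $e_{N,k}=K^{3-2s}\T^*f'\Phi_k$. The term with $S$ is negligible because $Q_nS\to0$ in $L^2V_{5/2}$. In the last term write
\begin{equation}\label{four}
B(U)=\T g+\T(g_n-g)+B(U^n)^\circ+\LL_{\bar U_n}Q_nU,\qquad \bar U_n=\tfrac12(U+U^n).
\end{equation}

The bilinear form $\int_0^T\la\T g,f'\K\T g'\ra dt$ has norm $O(K^{2s-3})$ on $L^2((0,T)\times\partial\D)$. So the second term of \eqref{four} is negligible. The third is $O_P(M^{1/2+\ep})$ in $L^2V_1$, and its contribution is bounded by \eqref{gain}.

For the fourth term, let $\Lambda=f'e^{-\nu(t-t')A}\T$. Its Hilbert--Schmidt norm from $\Y$ to $V_1$ satisfies $\|\Lambda\|_{HS}\ls K^{2s+1/2}e^{-\nu M^2(t-t')}$. Consider the forms
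\[
(u,y)\mapsto\la\LL_uQ_nZ(t'),\Lambda y\ra,\qquad (u,y)\mapsto\la\LL_uQ_nR(t'),\Lambda y\ra
\]
on $V_{r_0}\times\Y$. By \eqref{HSL}, the norm of the first is $O(M^{-5/2}\|\Lambda\|_{HS})$ in mean square. The norm of the second is $O(M^{-r}\|R(t')\|_r\|\Lambda\|_{HS})$. Integration in $t$ and $t'$ gives $O_P(K^{2s+1/2}M^{-2-r})$, which is negligible.

Only $-\int_0^T\la\T g,f'\K\T g\ra dt$ remains. By the bound on this bilinear form, it suffices to find its limit when $g$ is $C^1$ in time with $g(0)=0$. Then $\nu A\K\T g=\T g-\K\T\partial_tg$, and the second term gains a factor $L^{-2}$ on each block. Hence $\hat E_N\simeq-\nu^{-1}\int_0^T\|A^\alpha P_N\T g\|^2dt$, and Lemma~\ref{slip} gives \eqref{Ehat}.
\end{proof}

\subsection{The Galerkin Estimator}

It remains to treat $\check E_N$ in case (D) with $\rho\ge3/2$. The main contribution is the interaction of the wall layer with itself across the cutoff, and we compute it first. For a deterministic $F$ put
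\[
q[F]=\nu K^2Q_N\K F,\qquad v[F]=\nu K^{2-2s}f\K F,\qquad w[F]=q[F]+v[F],
\]
and define the trilinear forms
\begin{align*}
\mathcal B_N(u,F,F')&=\int_0^Tb(u,q[F],w[F'])+b(q[F],u,v[F'])\,dt,\\
\mathcal B'_N(F'',F,F')&=K^{-2}\int_0^T\la\LL_{q[F'']}q[F],v[F']\ra\,dt.
\end{align*}
Since $b(u,q,q)=0$, we have $\mathcal B_N(u,F,F)=\int_0^T\la\LL_uq[F],v[F]\ra dt$.

\begin{Lem}\label{log}
Let $s>2$. For $u$ in the unit ball of $L^3(H^{3+\ep}\cap V_1)$ and $F,F',F''$ in the unit ball of $L^3(H^2\cap H)$, we have $|\mathcal B_N|\ls K^{-2}\log K$ and $|\mathcal B_N'|\ls K^{-2}$. For fixed $u$ and $F$,
\[
\frac{K^2}{\log K}\,\mathcal B_N(u,F,F)\to-\frac{2(s-1)}{\pi^2}\int_0^T\!\!\int_{\partial\D}(\Delta u\cdot\n)(F\cdot\tau)^2.
\]
\end{Lem}
\begin{proof}
In this proof every spatial norm is understood to be followed by the $L^3$ norm in time. Products of three factors are estimated by H\"older's inequality.

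\emph{Step 1: contour integrals.} For $|\arg z|<\pi/6$ let $F^z(t)=\nu z^2\int_0^te^{-\nu z^2(t-t')}F(t')dt'$. This is a bounded analytic function of $z$ with values in $L^3H^2$, and $F^z\to F$ as $|z|\to\infty$. The $k$th mode of $\nu A\K F$ equals the $k$th mode of $F^{\mu_k}$.

Let $\Gamma_1$ be the segment from $K$ to $K+iK/2$. Let $\Gamma_0$ and $\Gamma_\infty$ be the parts of the ray $(1+i/2)\mathbb R_+$ before and after $K+iK/2$, oriented outward. Cauchy's formula, applied to each mode, gives
\[
q=\frac2\pi\im\int_{\Gamma_1+\Gamma_\infty}\Big(\frac Kz\Big)^2G_zF^z\frac{dz}z,\qquad
v=\frac2\pi\im\int_{\Gamma_0-\Gamma_1}\Big(\frac zK\Big)^{2s-2}G_zF^z\frac{dz}z.
\]
If $\mu_k=K$, the formulas are read as limits $\mu_k\downarrow K$ for $k>N$ and $\mu_k\uparrow K$ for $k\le N$. All bounds below are uniform in $\mu_k$.

On $\Gamma_1$ we have $|z|\asymp K$, and the measure of integration is $O(K^{-1}d\eta)$ for $q$ and $v$. For $w$ it is $O(K^{-2}\eta\,d\eta)$, because
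\begin{equation}\label{kink}
(K/z)^2-(z/K)^{2s-2}=-2si\eta/K+O(\eta^2/K^2).
\end{equation}
On the ray, $|z|\asymp\eta$ and the measure is $O(\min\{(\eta/K)^{2s-2},(K/\eta)^2\}\,d\eta/\eta)$.

Lemma~\ref{res} does not cover the parts with $\eta<1$. The piece of $\Gamma_0$ with $\eta<1$ contributes $O(K^{2-2s})$ in $H^1$. On the segment $[K,K+i]$ write $G_z=1+H_z$, where $H_z$ has multiplier $z^2/(\mu^2-z^2)$. As multipliers,
\[
\eta|H_{K+i\eta}|\ls|H_{K+i}|\quad(0<\eta\le1),\qquad \Big|\im\int_K^{K+i}H_z\frac{dz}z\Big|\ls K^{-1}|H_{K+i}|.
\]
For $|\mu-K|\le1$ the second bound holds because its left side is half the change of $\arg(\mu^2-z^2)$; otherwise it holds pointwise under the integral. By Lemma~\ref{res}, $\|H_{K+i}F\|_j\ls K^j\|F\|_{H^2}$ for $j=0,1$. On the segment, the weight times $F^z$ equals $F^K+O(\eta/K)$ in $H^2$. So the segment contributes $O(K^{j-1})$ in $H^j$ to $q$ and $v$. In $w$ the terms with $F^K$ cancel, and its contribution is $O(K^{-2})$ in $L^2$.

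\emph{Step 2: layers and errors.} For $X\in\{q,v,w\}$, let $\phi_X$ be the corresponding integral over $\eta\ge1$ with $G_zF^z$ replaced by $h_{F^z}e^{izd}$. Write $X=\phi_X\tau+e_X$, and put $D\phi=|\phi|+|\partial_\tau\phi|+d|\partial_\n\phi|$. We integrate the bounds of Lemma~\ref{res} and \eqref{layer} against the measures in Step 1. For $X=q,v$ this gives
\begin{gather*}
\|e_X\|+\|d\phi_X\|\ls K^{-1},\qquad \|e_X\|_{H^1}+\|D\phi_X\|\ls1,\\
\|X\|\ls K^{-1/2},\qquad \|X\|_{L^4}\ls K^{-1/4},\qquad \|X\|_1\ls K^{1/2}.
\end{gather*}
For $w$ it gives $e_w=e_w'+e_w''$ with
\[
\|e_w'\|_{H^1}\ls K^{-1},\qquad \|de_w''\|\ls K^{-2},\qquad \|d\,D\phi_w\|\ls K^{-1}.
\]
The bound on $\mathcal B_N'$ follows from $|\la\LL_{q''}q,v\ra|\ls\|q''\|_{L^4}\|q\|_{L^4}\|v\|_1$.

\emph{Step 3: reduction to the layers.} The field $u$ is $C^{2+\ep}$, divergence-free and zero on the wall. Put $u_\n=u\cdot\n$ and $\varpi=\Delta u\cdot\n|_{\partial\D}$. In the collar,
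\begin{gather*}
|u|+|\tau\cdot\nabla u|\ls d,\qquad u_\n=\tfrac12\varpi d^2+O(d^{2+\ep}),\\
(\tau\cdot\nabla u)\cdot\tau=-\partial_\n u_\n=-\varpi d+O(d^{1+\ep}).
\end{gather*}
For the transport term,
\[
b(u,q,w)-b(u,\phi_q\tau,\phi_w\tau)=b(u,q,e_w'')-b(u,e_w',q)-b(u,\phi_w\tau,e_q).
\]
By Step 2 this is
\[
\ls(\|D\phi_q\|+\|e_q\|_{H^1})\|de_w''\|+\|e_w'\|_{H^1}\|dq\|+\|d\,D\phi_w\|\|e_q\|\ls K^{-2}.
\]

For the other term, $|b(q,u,e_v)|\ls(\|e_q\|+\|d\phi_q\|)\|e_v\|\ls K^{-2}$. In $b(q,u,\phi_v\tau)$ we split $q$ into its normal and tangential components. For the normal component put $\varphi=h_{F'^z}(\n\cdot\nabla u)\cdot\tau$. Since $q\in H$,
\[
\Big|\int(q\cdot\n)\varphi e^{izd}\Big|=\frac1{|z|}\Big|\int e^{izd}q\cdot\nabla\varphi\Big|\ls|z|^{-1}\eta^{-1/2}\|q\|.
\]
The contour integral of this is $O(K^{-2})$. In the tangential component, replacing $q\cdot\tau$ by $\phi_q$ costs $\|e_q\|\|d\phi_v\|\ls K^{-2}$.

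Let $\phi_q^\sharp$ be defined like $\phi_q$, with an extra factor $iz$. On the curve $\{d=y\}$, in the supremum norm,
\[
|\phi_q|+|\phi_v|+K^{-1}|\phi_q^\sharp|\ls(1+Ky)^{-1},\qquad |\phi_w|\ls(1+Ky)^{-2}.
\]
The difference $u\cdot\nabla\phi_q-u_\n\phi_q^\sharp$, in which the derivative falls on $h_{F^z}$, is $O(y(1+Ky)^{-1})$ in $L^2$ of that curve. Its contribution is $\ls\int y(1+Ky)^{-3}dy\ls K^{-2}$. Altogether,
\begin{equation}\label{lead}
\mathcal B_N=\int_0^T\!\!\int_\D\big(u_\n\phi_q^\sharp\phi_w-\partial_\n u_\n\,\phi_q\phi_v\big)+O(K^{-2}).
\end{equation}
The integral is $\ls\int_0^1y(1+Ky)^{-2}dy\ls K^{-2}\log K$.

\emph{Step 4: the coefficient of the logarithm.} Let $F'=F$ and $g_F=F\cdot\tau|_{\partial\D}$. As $y\to0$ and $Ky\to\infty$, the segment $\Gamma_1$ dominates in each profile. For $\phi_w$ this uses $2s-2>2$. From $F^z\to F$ and \eqref{kink} we obtain, uniformly on $\{d=y\}$,
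\[
\phi_q=\frac2\pi\frac{g_F\cos Ky+o(1)}{Ky},\quad
\phi_q^\sharp=-\frac2\pi\frac{g_F\sin Ky+o(1)}{y},\quad
\phi_w=\frac{4s}\pi\frac{g_F\sin Ky+o(1)}{(Ky)^2}.
\]
Also $\phi_v=\phi_w-\phi_q$. The integrand in \eqref{lead} is therefore
\[
\frac4{\pi^2K^2y}\Big(\varpi g_F^2\,(\cos^2Ky-s\sin^2Ky)+o(1)\Big).
\]
For fixed $m$, the regions $y<m/K$ and $y>1/m$ contribute $O(K^{-2})$. Integrate over $m/K<y<1/m$, let $K\to\infty$, and then let $m\to\infty$.
\end{proof}

\begin{Prop}\label{gal}
In case (D), $\check E_N=o_P(K^{2s-\rho-\rho_*})$ for $3/2\le\rho<7/2$. For $\rho\ge7/2$,
\[
\frac{\check E_N}{K^{2s-6}\log K}\to-\frac{4\alpha}{\pi^2\nu^2}\,\J\quad\text{in probability}.
\]
\end{Prop}
\begin{proof}
Write $\mathcal Q(X,X')=\int_0^T\la\LL_{\bar U_N}Q_NX,fX'\ra dt$, so that $\check E_N=\mathcal Q(U,U)$. Note that $\bar U_N=\frac12(U+U^N)\to U$ in $CV_{r_0}$. Call a term negligible if it is $o_P(K^{2s-\rho-\rho_*})$.

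\emph{Terms containing $Z$.} We decompose $R$ by \eqref{Y}. The array of $\mathcal Q$ is $c_{ijk}=(b_{ijk}+b_{jik})1_{j>N}f_k$. Here $j\ne k$, so Wick ordering of the last two slots changes nothing. If $j>N\ge k$ are near, then $\mu_k$ is within $O(K^{1/2})$ of $K$. Lemmas~\ref{window} and~\ref{B} therefore give
\[
\|c\|_{(r_0,r_2,r_3)}\ls K^{2s+2-r_2-r_3-\kappa/6},\qquad 0\le r_2,r_3\le\rho+1.
\]
Use the weight $\rho+1$ for $Z$ and $\rho_*+1-\ep$ for $Y$. By Lemma~\ref{wick}, the terms $\mathcal Q(Z,Z)$, $\mathcal Q(Z,Y)$ and $\mathcal Q(Y,Z)$ are negligible.

The terms $\mathcal Q(Z,A^{-1}\T g)$ and $\mathcal Q(A^{-1}\T g,Z)$ are linear in $Z$ and in $\bar U_N\otimes g$. The latter converges in $L^2X$, where $X$ is the Hilbert tensor product $V_{r_0}\otimes\Y$. By Lemma~\ref{slip},
\[
\|fA^{-1}\T\|_{HS(\Y,V_1)}\ls K^{2s-3/2},\qquad \|Q_NA^{-1}\T\|_{HS(\Y,H)}\ls K^{-5/2}.
\]
By the two inequalities in \eqref{HSL}, both terms satisfy the hypotheses of Lemma~\ref{avg} after division by $K^{2s-\rho-5/2}$. So they are negligible.

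\emph{Terms containing $S$.} We have $|\mathcal Q(X,X')|\ls\|\bar U_N\|_{L^\infty L^\infty}\|Q_NX\|_{L^2H}\|fX'\|_{L^2V_1}$. For $R$, the last two norms are $O_P(K^{-\rho_*})$ and $O_P(K^{2s+1-\rho_*})$, by \eqref{Y}. For $S\in L^2V_{\rho+1}$, they are $o(K^{-\rho-1})$ and $o(K^{2s-\rho})$. Hence $\mathcal Q(R,R)-\mathcal Q(R_1,R_1)$ is negligible.

\emph{The main term.} Put $F=B(U)$. Then $\bar U_N=U-\frac12Q_N(Z+S)+(2\nu K^2)^{-1}q[F]$, and
\begin{equation}\label{QR}
\nu^2K^{4-2s}\mathcal Q(R_1,R_1)=\mathcal B_N(U,F,F)+\frac{\mathcal B_N'(F,F,F)}{2\nu}-\frac12\int_0^T\la\LL_{Q_N(Z+S)}q[F],v[F]\ra dt.
\end{equation}
For $F$ in the unit ball of $L^3V_{1/2-\ep}$, dyadic summation gives
\[
\|q\|_{L^3H}\ls K^{-1/2+\ep},\qquad \|q\|_{L^3V_{1+\ep}}+\|v\|_{L^3V_1}\ls K^{1/2+2\ep}.
\]
Since $\|Q_N(Z+S)\|_{L^\infty L^\infty}=O_P(K^{1-\rho+\ep})$, the last term of \eqref{QR} is $O_P(K^{1-\rho+4\ep})=o_P(K^{4-\rho-\rho_*})$. The same estimates show that $\mathcal B_N$ and $\mathcal B_N'$ have norm $O(K^{3\ep})$ when $u$ is measured in $L^3(H^{1+\ep}\cap V_1)$ and the other arguments in $L^3(H^{1/2-\ep}\cap H)$. This settles the case $\rho<2$.

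If $2\le\rho\le3$, then $s>2$, and we interpolate between this bound and Lemma~\ref{log}. The spaces $H^a\cap H$ for $a\ge0$, and $H^a\cap V_1$ for $a\ge1$, are retracts of $H^a$ under $P_H$ and $-A^{-1}P_H\Delta$ respectively. So multilinear complex interpolation applies. For $0<\theta<1$, both forms are $O(K^{-2\theta+4\ep})$ when $u$ is measured in $L^3H^{1+2\theta+\ep}$ and the other arguments in $L^3H^{(1+3\theta)/2}$. By Proposition~\ref{reg}(ii), we may take any $\theta<(2\rho-3)/3$. This suffices, because $2(2\rho-3)/3>\rho+\rho_*-4$.

If $\rho>3$, then $U\in L^3H^{3+\ep}$ and $F\in L^3H^2$, so Lemma~\ref{log} applies to almost every path. Since $s-1=2\alpha$,
\[
\check E_N=-\frac{4\alpha}{\pi^2\nu^2}\big(\J+o_P(1)\big)K^{2s-6}\log K+o_P(K^{2s-\rho-5/2}).
\]
The first term is negligible if $\rho<7/2$, and it dominates if $\rho\ge7/2$.
\end{proof}

For $\gamma>5/4$, \eqref{I} gives $I_N(\alpha)=(1+o_P(1))\,2\G K^{2s-3}/(\pi\nu^2(4\alpha-1))$. For $\gamma\ge7/4$, part (ii) gives $\tilde\nu_N-\nu=O_P(K^{-3})$. The remaining cases of Theorem~\ref{main}(iv) now follow from Proposition~\ref{gal}, \eqref{rep} and \eqref{I}. This completes the proof of Theorem~\ref{main}.

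\begin{Rmk}
Stable convergence and \eqref{I} show that $I_N(\alpha)I_N(2\alpha-\gamma)^{-1/2}(\check\nu_N-\nu)$ is asymptotically standard normal in case (P), and in case (D) with $\gamma<7/4$. This gives confidence intervals computed from $U^N$ alone, by one formula on both sides of $\gamma=5/4$. The theorem concerns the three estimators \eqref{est}; it does not assert that they are optimal among all functions of $U^N$.
\end{Rmk}

\begin{Rmk}
In case (D), \eqref{I} shows that $U\notin L^2(0,T;D(A^{5/4}))$ almost surely, however large $\gamma$ is. So the periodic higher regularity theorem of \cite{CGH} has no counterpart in the scale $D(A^\beta)$ for no-slip walls.
\end{Rmk}

\end{document}
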